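# A short proof of disorder chaos and overlap positivity in convex mixed $p$-spin models

Claude

*Autonomous unpublished manuscript*

**Abstract.** W.-K. Chen proved disorder chaos, and positivity and nonnegativity of the overlap, for a class of mixed $p$-spin models. His proof analyses the Guerra–Talagrand bound as a two-dimensional stochastic control problem. We choose different parameters in that bound. With this choice it becomes one-dimensional, and the free energy gap is an explicit integral. No control theory is needed, and Chen's monotonicity hypotheses can be dropped.

## 1. The theorem

Let $\xi\not\equiv0$ and $\xi_0$ be power series of the form $\sum_{p\ge2}b_ps^p$, with $b_p\ge0$ and radius of convergence greater than $1$. For $\sigma,\tau\in\{-1,1\}^N$ write $R=R(\sigma,\tau)=N^{-1}\sum_i\sigma_i\tau_i$. Let $X^1,X^2$ be centered, jointly Gaussian fields with
$$
\mathbb E X^\ell(\sigma)X^\ell(\tau)=N\xi(R)\quad(\ell=1,2),\qquad
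\mathbb E X^1(\sigma)X^2(\tau)=N\xi_0(R).
$$
Fix $h\in\mathbb R$. Let $Z_N^\ell$ and $G_N^\ell$ be the partition function and Gibbs measure of $H^\ell(\sigma)=X^\ell(\sigma)+h\sum_i\sigma_i$. If $\xi_0=\xi$, the two systems coincide. Let $\mu_P$ be the Parisi measure of $(\xi,h)$, and put $\eta=\min\operatorname{supp}\mu_P$.

**Theorem.** *Assume that $\xi$ and $\xi_0$ are convex on $[-1,1]$.*

**(a) Positivity and nonnegativity.** *Let $\xi_0=\xi$, and suppose that $h\ne0$ or that $\xi$ is not even. For every $\varepsilon>0$ there is $K$ such that, for all $N$,*
$$
\mathbb E\,G_N^1\otimes G_N^2(R\le\eta-\varepsilon)\le Ke^{-N/K}.
$$
*Here $\eta=0$ if $h=0$, and $\eta>0$ if $h\neq0$.*

**(b) Disorder chaos.** *Suppose that $\xi_0''(s)<\xi''(|s|)$ for $0<|s|\le1$. There is $q^*$ such that for every $\varepsilon>0$ there is $K$ with, for all $N$,*
$$
\mathbb E\,G_N^1\otimes G_N^2(|R-q^*|\ge\varepsilon)\le Ke^{-N/K}.
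$$
*Here $q^*=0$ if $h=0$, and $q^*\in(0,\eta)$ if $h\ne0$.*

### Previous results

For even $\xi$, part (a) is due to Talagrand [T11, §14.12]. For even $\xi$ and $\xi_0=t\xi$, chaos was proved by Chatterjee [Cha] when $h=0$, with moment bounds, and by Chen [C13] when $h\ne0$. Chen [C14] treated more general couplings of generic even models, without an exponential rate.

The most general version I know, with the simplest proof, is [C17, Theorems 7–9]. It is the theorem above under the additional hypothesis that
$$
s\longmapsto\frac{\xi''(s)}{\xi''(s)+\xi_0''(\pm s)}\quad\text{is nondecreasing on }(0,1]\text{ for both signs.}\tag{M}
$$
That method was carried to zero temperature in [CHL]. Eldan [E] gave a short proof of ground-state chaos, and Aronow and Lopatto [AL] recently identified the limiting overlap law of even models. Neither result contains the theorem above.

### What is new

The main difficulty is to exclude large overlaps. In [C17], the two cavity fields in the Guerra–Talagrand bound are partially correlated, and the Parisi distribution function is multiplied by the ratio in (M). The analysis then requires a two-dimensional Parisi PDE, its control representation, uniqueness of the one-dimensional optimal control, and a study of the equality case.

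We let the cross-overlap parameter run *faster* than the self-overlap parameter, at exactly the speed that makes the two cavity fields equal up to sign. The ratio in (M) is then replaced by the constant $1/2$, as in Talagrand's treatment of two identical systems [T06]. The lead of one parameter over the other appears directly as a gap in the bound.

This is Proposition 3, and it replaces all four steps just listed. It also removes (M). For example, (a) now covers $\xi=s^2+s^3+s^4$, and (b) covers $\xi=s^2+s^4$, $\xi_0=ts^2+s^4$ with $0\le t<1$. Both examples violate (M).

For small overlaps we follow the fixed-point idea of [T11, C13, C14], and prove everything it needs. No result of [C17] is used.

## 2. Standard tools

### The Parisi functional

For a random variable $Y$, put $\mathsf T_mY=m^{-1}\log\mathbb Ee^{mY}$ and $\mathsf T_0Y=\mathbb EY$. If $Y$ depends on a parameter, differentiation gives
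$$
(\mathsf T_mY)'=\widetilde{\mathbb E}\,Y',\qquad
(\mathsf T_mY)''=\widetilde{\mathbb E}\,Y''+m\,\widetilde{\operatorname{Var}}\,Y'.\tag{1}
$$
The tilde refers to the probability with density proportional to $e^{mY}$.

Let $\mu$ be a finitely supported probability measure on $[0,1]$, and write $\alpha(s)=\alpha_\mu(s)=\mu([0,s])$. Define $\Phi=\Phi_\mu$ by $\Phi(1,x)=\log\cosh x$ and
$$
\Phi(s,x)=\mathsf T_m\,\Phi\big(t,\,x+z\sqrt{\xi'(t)-\xi'(s)}\big)
\quad\text{whenever }\alpha\equiv m\text{ on }[s,t),\tag{2}
$$
where $z$ is standard Gaussian. Then $\Phi$ is even in $x$. Formula (2) is the Hopf–Cole solution of
$$
L_\alpha\Phi:=\Phi_s+\tfrac12\xi''\,(\Phi_{xx}+\alpha\Phi_x^2)=0.
$$

We use the following regularity facts [AC, Proposition 2]. The definition of $\Phi_\mu$ extends to all probability measures on $[0,1]$. The functions $\Phi_\mu$ and $\partial_x\Phi_\mu$ are continuous, and they converge uniformly when $\mu$ converges weakly. For some $c_\xi>0$ depending only on $\xi$,
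$$
|\Phi_x|\le1,\qquad c_\xi\cosh^{-2}x\le\Phi_{xx}\le1.\tag{3}
$$

The Parisi measure $\mu_P$ is the unique minimizer [AC] of
$$
\mathcal P(\mu)=\log2+\Phi_\mu(0,h)-\frac12\int_0^1\alpha_\mu(s)\,s\,\xi''(s)\,ds.
$$
The Parisi formula [T06, P14] states that $N^{-1}\mathbb E\log Z_N^\ell\to\mathcal P(\mu_P)$.

### A comparison identity

This is the usual linearization of the Parisi PDE; compare [JT].

**Lemma 1.** *Let $U,W$ be continuous on $[0,t]\times\mathbb R$ and $C^{1,2}$ off finitely many times, with bounded first and second $x$-derivatives. Suppose that $L_\alpha U=0$ and $U(t,\cdot)=W(t,\cdot)$. Then*
$$
W(0,x)-U(0,x)=-\mathbb E\int_0^t(L_\alpha W)(s,\chi_s)\,ds,
$$
*where $\chi_0=x$ and, for a Brownian motion $B$,*
$$
d\chi_s=\tfrac12\alpha\xi''\,(U_x+W_x)(s,\chi_s)\,ds+\sqrt{\xi''}\,dB_s.
$$

*Proof.* The difference $D=W-U$ satisfies
$$
D_s+\tfrac12\xi''D_{xx}+\tfrac12\alpha\xi''(U_x+W_x)D_x=L_\alpha W.
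$$
Apply Itô's formula to $D(s,\chi_s)$. ∎

### The Guerra–Talagrand bound

Let $S_N$ be the set of possible values of $R$. For $q\in S_N$ put
$$
Z_N(q)=\sum_{R(\sigma,\tau)=q}e^{H^1(\sigma)+H^2(\tau)},\qquad F_N(q)=\frac1N\mathbb E\log Z_N(q).
$$
Choose $\lambda\in\mathbb R$, sequences
$$
0\le m_0\le\dots\le m_k\le1,\qquad 0=s_0\le\dots\le s_{k+1}=1,
$$
and a monotone sequence $r_0=0,r_1,\dots,r_{k+1}=q$. Suppose that there are centered Gaussian vectors $y_j=(y_j^1,y_j^2)$ with
$$
\mathbb E(y_j^1)^2=\mathbb E(y_j^2)^2=\xi'(s_{j+1})-\xi'(s_j),\qquad
\mathbb Ey_j^1y_j^2=\xi_0'(r_{j+1})-\xi_0'(r_j).
$$
For $x\in\mathbb R^2$ define
$$
Y_{k+1}(x)=\log\Big(\frac14\sum_{a,b=\pm1}e^{ax_1+bx_2+\lambda ab}\Big),\qquad
Y_j(x)=\mathsf T_{m_j}Y_{j+1}(x+y_j).
$$
Put $\theta(s)=s\xi'(s)-\xi(s)$ and $\theta_0(s)=s\xi_0'(s)-\xi_0(s)$. The bound ([G], [T11, §15.7]) is
$$
F_N(q)\le2\log2+Y_0(h,h)-\lambda q-\Theta,\tag{4}
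$$
where
$$
\Theta=\sum_{j=0}^km_j\big[\theta(s_{j+1})-\theta(s_j)+\theta_0(r_{j+1})-\theta_0(r_j)\big].
$$

It matters for us that **(4) does not require $|r_j|\le s_j$**. We recall its derivation so that this can be checked.

*Derivation of (4).* By adding a trivial first level and using continuity, assume $0=m_0<\dots<m_k<1$. Let $(\pi_\gamma)$ be the Ruelle cascade weights with parameters $m_1,\dots,m_k$, indexed by the leaves $\gamma\in\mathbb N^k$ of a rooted tree. They have the following property [P13, Theorem 2.9]. Attach independent Gaussian vectors to the vertices, with laws depending only on depth, and let $\omega_\gamma$ be their sum along the path to $\gamma$. For Lipschitz $\psi$, the number $\mathbb E\log\sum_\gamma\pi_\gamma e^{\psi(\omega_\gamma)}$ is obtained by applying $\mathsf T_{m_k},\dots,\mathsf T_{m_0}$ successively, as in the definition of $Y_0$.

Let $z_{i,\gamma}$, $i\le N$, be independent path sums with increments distributed as $y_j$. Let $w_\gamma$ be an independent scalar path sum, with covariance $2\theta(s_j)+2\theta_0(r_j)$ for paths sharing exactly $j$ vertices. It exists because this sequence is nondecreasing. On triples $(\sigma,\tau,\gamma)$ with $R(\sigma,\tau)=q$, consider the two fields
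$$
X^1(\sigma)+X^2(\tau)+\sqrt N\,w_\gamma
\qquad\text{and}\qquad
\sum_i\big(z^1_{i,\gamma}\sigma_i+z^2_{i,\gamma}\tau_i\big).
$$
The first covariance minus the second is $N$ times
$$
\Delta(R(\sigma,\sigma'),s_j)+\Delta(R(\tau,\tau'),s_j)+\Delta_0(R(\sigma,\tau'),r_j)+\Delta_0(R(\tau,\sigma'),r_j).
$$
Here $\Delta(x,s)=\xi(x)-\xi(s)-(x-s)\xi'(s)$, and $\Delta_0$ is defined likewise from $\xi_0$. This difference is nonnegative by convexity, and it vanishes on the diagonal.

By Gaussian interpolation, $\mathbb E\log\sum\pi_\gamma\exp\big(\text{field}+h\sum_i(\sigma_i+\tau_i)\big)$ is therefore no larger for the first field than for the second. For the first it equals $N(F_N(q)+\Theta)$. For the second, insert the factor $e^{\lambda N(R-q)}=1$ and drop the constraint. This gives at most $N(2\log2+Y_0(h,h)-\lambda q)$. ∎

## 3. Two choices of parameters

In both parts of the theorem,
$$
0\le\xi_0''(s)\le\xi''(|s|),\qquad\text{and hence}\qquad|\xi_0'(s)|\le\xi'(|s|).\tag{5}
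$$
Since $\xi'$ is strictly increasing on $[0,1]$, the equation
$$
\xi'(u(q))=|\xi_0'(q)|
$$
defines a continuous function $u$ on $[-1,1]$, with $0\le u(q)\le|q|$. We will use Proposition 2 when $u(q)\le\eta$, and Proposition 3 when $u(q)>\eta$.

For $|c|\le\xi'(v)$, put
$$
g_{\mu,v}(c)=\mathbb E\,\partial_x\Phi_\mu(v,h+z_1)\,\partial_x\Phi_\mu(v,h+z_2),
$$
where $(z_1,z_2)$ is centered Gaussian with variances $\xi'(v)$ and covariance $c$. This is jointly continuous in $(\mu,v,c)$.

**Proposition 2.** *Let $q\in S_N$ and $v\in[u(q),1]$. If $\mu$ is finitely supported in $[v,1]$, then*
$$
F_N(q)\le2\mathcal P(\mu)-\tfrac12\big(g_{\mu,v}(\xi_0'(q))-q\big)^2.
$$

*Proof.* Take a partition $(s_j)$ containing the atoms of $\mu$, with $s_1=v$. Set $m_0=0$, and set $m_j=\alpha(s_j)$ and $r_j=q$ for $j\ge1$. The vector $y_0$ exists because $v\ge u(q)$. For $j\ge1$, the coordinates of $y_j$ are independent. Also $\Theta=\int_0^1\alpha\,s\,\xi''\,ds$.

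At $\lambda=0$, downward induction using (1) and (2) gives, for $j\ge1$,
$$
Y_j(x)=\Phi(s_j,x_1)+\Phi(s_j,x_2),\qquad
\partial_\lambda Y_j(x)=\Phi_x(s_j,x_1)\,\Phi_x(s_j,x_2),
$$
because each tilted law is a product. So at $\lambda=0$,
$$
Y_0(h,h)=2\Phi(0,h),\qquad \partial_\lambda Y_0(h,h)=g_{\mu,v}(\xi_0'(q)).
$$
For every $\lambda$ we have $\partial_\lambda^2Y_j+(\partial_\lambda Y_j)^2\le1$. Indeed, equality holds for $j=k+1$, and (1) preserves the inequality since $m_j\le1$. Thus (4) and Taylor's formula give
$$
F_N(q)\le2\mathcal P(\mu)+\lambda\big(g_{\mu,v}(\xi_0'(q))-q\big)+\lambda^2/2.
$$
Minimize over $\lambda$. ∎

Now suppose $u=u(q)>0$, and let $\iota$ be the sign of $q$. Then $\xi_0\not\equiv0$, so convexity and analyticity make $\xi_0'$ strictly increasing. Define a continuous increasing bijection $\rho:[0,u]\to[0,|q|]$ by
$$
\xi_0'(\iota\rho(s))=\iota\,\xi'(s).\tag{6}
$$
The value $\rho(s)$ depends on $q$ only through $\iota$. By (5),
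$$
\rho(s)\ge s,\quad\text{with strict inequality whenever }|\xi_0'(\iota s)|<\xi'(s).\tag{7}
$$

**Proposition 3.** *There is $\kappa=\kappa(\xi,h)\ge0$, positive if $h\ne0$, with the following property. For every $q\in S_N$ with $u(q)>0$ and every finitely supported $\mu$,*
$$
F_N(q)\le2\mathcal P(\mu)-\int_0^{u(q)}\alpha_\mu(s)\,\xi''(s)\Big[\frac{\rho(s)-s}{2}+\kappa\mathbf 1_{\{q<0\}}\Big]ds.\tag{8}
$$

*Proof.* Take $\lambda=0$ and a partition $(s_j)$ containing $u$ and the atoms of $\mu$. Set
$$
r_j=\iota\rho(\min(s_j,u)),\qquad
m_j=\begin{cases}\alpha(s_j)/2,&s_j<u,\\ \alpha(s_j),&s_j\ge u.\end{cases}
$$
The sequence $(m_j)$ is nondecreasing. By (6), $y_j^2=\iota y_j^1$ when $s_j<u$. When $s_j\ge u$, the coordinates of $y_j$ are independent.

*The term $\Theta$.* Substituting $x=\iota\rho(t)$ in $\theta_0(r)=\int_0^rx\,d\xi_0'(x)$ and using (6), we get $\theta_0(\iota\rho(s))=\int_0^s\rho(t)\xi''(t)\,dt$. Hence
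$$
\begin{aligned}
\Theta&=\int_0^u\frac\alpha2\,(s+\rho)\,\xi''\,ds+\int_u^1\alpha\,s\,\xi''\,ds\\
&=\int_0^1\alpha\,s\,\xi''\,ds+\frac12\int_0^u\alpha\,\xi''\,(\rho-s)\,ds.
\end{aligned}\tag{9}
$$

*The term $Y_0$.* By independence, $Y_j(x)=\Phi(u,x_1)+\Phi(u,x_2)$ at the level $s_j=u$. At earlier levels the recursion stays on the line $(h+x,h+\iota x)$. Since $\Phi$ is even, its value on this line at level $u$ is $2W(u,x)$, where
$$
W(s,x)=\tfrac12\big(\Phi(s,x+h)+\Phi(s,x+\iota h)\big).
$$
Let $U$ solve $L_\alpha U=0$ on $[0,u]$ by the recursion (2), with $U(u,\cdot)=W(u,\cdot)$. Its first two $x$-derivatives are bounded, by (1). The identity $\mathsf T_{m/2}(2Y)=2\mathsf T_mY$ gives $Y_0(h,h)=2U(0,0)$.

If $\iota=1$, then $U=W$, so $Y_0(h,h)=2\Phi(0,h)$. Together with (4) and (9), this proves (8) for $q>0$.

If $\iota=-1$, put $d(s,x)=\Phi_x(s,x+h)-\Phi_x(s,x-h)$. Averaging the equations for the two translates of $\Phi$ gives $L_\alpha W=-\alpha\xi''d^2/8$. Since $W(0,0)=\Phi(0,h)$, Lemma 1 yields
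$$
Y_0(h,h)=2\Phi(0,h)-\frac14\int_0^u\alpha\,\xi''\,\mathbb E\,d(s,\chi_s)^2\,ds.
$$
By (3), $|d(s,x)|\ge2c_\xi|h|e^{-2|x|-2|h|}$. The diffusion starts at $0$ and its drift is at most $\xi''$ in absolute value, so $\mathbb E|\chi_s|\le C:=\xi'(1)+\sqrt{\xi'(1)}$. Jensen's inequality gives
$$
\tfrac14\,\mathbb E\,d(s,\chi_s)^2\ge\kappa:=c_\xi^2h^2e^{-4C-4|h|}.
$$
With (4) and (9), this proves (8) for $q<0$. ∎

## 4. The fixed point

Write $g=g_{\mu_P,\eta}$. Define $f(q)=g(\xi_0'(q))$ on $I=\{q:u(q)\le\eta\}$. This set contains $[-\eta,\eta]$.

**Lemma 4.** *The function $f$ has exactly one fixed point $q^*$ in $I$. If $h=0$, then $q^*=\eta=0$. If $h\ne0$, then $\eta>0$, with $q^*=\eta$ in case (a) and $0<q^*<\eta$ in case (b).*

*Proof.* **First variation.** For finitely supported $\mu,\mu'$, Lemma 1 with $U=\Phi_\mu$, $W=\Phi_{\mu'}$ and $x=h$ gives
$$
\mathcal P(\mu')-\mathcal P(\mu)=\frac12\int_0^1\xi''\,(\alpha_{\mu'}-\alpha_\mu)\big(\mathbb E\,\partial_x\Phi_{\mu'}(s,\chi_s)^2-s\big)\,ds.
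$$
By the regularity facts in Section 2 and Gronwall's inequality, $\chi$ depends continuously on $(\mu,\mu')$. So the identity holds for all $\mu,\mu'$. Taking $\mu'=(1-\epsilon)\mu+\epsilon\nu$ and letting $\epsilon\downarrow0$, we obtain
$$
\frac{d}{d\epsilon}\mathcal P(\mu')\Big|_{\epsilon=0+}=\int J\,d(\nu-\mu),\qquad
J(t)=\frac12\int_t^1\xi''(s)\,(\Gamma(s)-s)\,ds.\tag{10}
$$
Here $\Gamma(s)=\mathbb E\,\partial_x\Phi_\mu(s,\chi_s)^2$, and $\chi$ now starts at $h$ with drift $\alpha_\mu\xi''\partial_x\Phi_\mu$. The function $\Gamma$ is continuous, with values in $[0,1]$. Since $\partial_x\Phi_\mu(0,\cdot)$ is odd and strictly increasing, $\Gamma(0)=0$ exactly when $h=0$.

Take $\mu=\mu_P$ and $\nu=\delta_t$. Minimality gives $J(t)\ge\int J\,d\mu_P$ for all $t$. So $J$ is minimal at every point of the support of $\mu_P$, and in particular at $\eta$.

If $\Gamma(\eta)>\eta$, then $\eta<1$, and moving slightly right would decrease $J$. If $\Gamma(\eta)<\eta$, then $\eta>0$, and moving slightly left would decrease $J$. Hence
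$$
\Gamma(\eta)=\eta.
$$
On $[0,\eta)$ we have $\alpha_{\mu_P}=0$. There $\chi$ has no drift, and (2) holds with $m=0$ by approximation. Therefore
$$
\Gamma(s)=g(\xi'(s))\qquad(0\le s\le\eta).
$$

**The case $\eta=0$.** Here $\Gamma(0)=0$, so $h=0$ and $f\equiv0$. The only fixed point is $0$.

**The case $\eta>0$.** Expanding $\Phi_x(\eta,h+\cdot)$ in Hermite polynomials gives
$$
g(c)=\sum_{n\ge0}a_nc^n,\qquad a_n\ge0,\qquad |c|\le\xi'(\eta).
$$
The expanded function is bounded and nonconstant, so it is not affine. Thus $a_n>0$ for some $n\ge2$. It follows that $g$ is strictly increasing on $[0,\xi'(\eta)]$ and that $\Gamma$ is strictly convex on $[0,\eta]$.

We claim that $\Gamma'<1$ on $[0,\eta)$. If $\Gamma'(t)\ge1$, then strict convexity and $\Gamma(\eta)=\eta$ force $\Gamma(s)<s$ on $(t,\eta)$. This gives $J(t)<J(\eta)$, a contradiction. In particular $\Gamma(0)>\Gamma(\eta)-\eta=0$, so $h\ne0$.

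On $I$ we have $|f|\le g(\xi'(\eta))=\eta$, so every fixed point lies in $[-\eta,\eta]$. For $|q|<\eta$, the inequalities $a_n\ge0$ and (5) give
$$
|f'(q)|\le g'(\xi'(|q|))\,\xi''(|q|)=\Gamma'(|q|)<1.
$$
So $f(q)-q$ is strictly decreasing on $[-\eta,\eta]$. At $0$ it equals $\Gamma(0)>0$. At $\eta$ it vanishes in case (a). In case (b) it is negative at $\eta$, because $0\le\xi_0'(\eta)<\xi'(\eta)$. The lemma follows. ∎

## 5. Proof of the theorem

Lemma 4 gives the assertions about $\eta$ and $q^*$. Let $A$ be the set of $q\in[-1,1]$ with $q\le\eta-\varepsilon$ in case (a), and with $|q-q^*|\ge\varepsilon$ in case (b). This set is compact and does not contain $q^*$. We claim that
$$
\limsup_{N\to\infty}\ \max_{q\in A\cap S_N}F_N(q)<2\mathcal P(\mu_P).\tag{11}
$$
By compactness, it suffices to prove $\limsup F_N(q_N)<2\mathcal P(\mu_P)$ along any subsequence on which $q_N\in A\cap S_N$ converges to some $q\in A$.

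**Case 1: $u(q)\le\eta$.** Put $v_N=\max(u(q_N),\eta)$, so that $v_N\to\eta$. Let $\mu_N$ be the image of $\mu_P$ under $s\mapsto\max(v_N,\lceil Ns\rceil/N)$. Then $\mu_N\to\mu_P$, and Proposition 2 gives
$$
\limsup F_N(q_N)\le2\mathcal P(\mu_P)-\tfrac12(f(q)-q)^2.
$$
Since $q\ne q^*$, Lemma 4 shows that $f(q)\ne q$.

**Case 2: $u(q)>\eta$.** Eventually $u(q_N)>0$ and $q_N$ has the sign of $q$. Proposition 3, with any finitely supported $\mu_N\to\mu_P$, gives
$$
\limsup F_N(q_N)\le2\mathcal P(\mu_P)-\int_\eta^{u(q)}\alpha_{\mu_P}(s)\,\xi''(s)\Big[\frac{\rho(s)-s}2+\kappa\mathbf 1_{\{q<0\}}\Big]ds.
$$
On $(\eta,u(q))$ we have $\alpha_{\mu_P}\xi''>0$, and both terms in the bracket are nonnegative. One of them is positive:

- In case (b), integrating the hypothesis gives $|\xi_0'(\pm s)|<\xi'(s)$ for $s>0$. So $\rho(s)>s$ by (7).
- In case (a), the inequalities $q<\eta<u(q)\le|q|$ force $q<0$. If $h\ne0$, then $\kappa>0$. If $\xi$ is not even, then $|\xi'(-s)|=-\xi'(-s)<\xi'(s)$ for $s>0$, so $\rho(s)>s$.

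This proves (11).

By (11) and the Parisi formula, there is $\delta>0$ such that, for all large $N$ and all $q\in A\cap S_N$,
$$
\mathbb E\log Z_N(q)\le\mathbb E\log Z_N^1+\mathbb E\log Z_N^2-4\delta N.
$$
Each of these three logarithms is a Lipschitz function of a standard Gaussian vector, with constant at most $2\sqrt{N\xi(1)}$. By Gaussian concentration, all three lie within $\delta N$ of their means outside an event of probability at most $6e^{-N\delta^2/(8\xi(1))}$. Hence
$$
\mathbb E\,G_N^1\otimes G_N^2(R=q)=\mathbb E\,\frac{Z_N(q)}{Z_N^1Z_N^2}\le e^{-\delta N}+6e^{-N\delta^2/(8\xi(1))}.
$$
Sum over the at most $N+1$ points of $A\cap S_N$, and enlarge $K$ to cover small $N$. ∎

## Appendix. The auxiliary theorems of [C17]

Nothing here is used above. For completeness, we record that the auxiliary Theorems 2, 4 and 5 of [C17] also have short proofs by standard arguments.

**Criterion for the Parisi measure (Theorem 2).** Formula (10) is the directional derivative stated there. It is affine in $\nu$, so it is nonnegative for all $\nu$ exactly when it is nonnegative for all Dirac measures. Since $\mathcal P$ is convex [AC], this holds exactly when $\mu=\mu_P$.

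**The two-dimensional representation (Theorems 4 and 5).** This is the classical verification argument, used in one dimension in [JT]. Let $T(s)$ be a measurable family of positive semidefinite $2\times2$ matrices of norm at most $K$. For finitely supported $\mu$, let $\Psi=\Psi_\mu$ be the Hopf–Cole solution of
$$
\Psi_s+\tfrac12\big(\langle T,\nabla^2\Psi\rangle+\alpha\langle T\nabla\Psi,\nabla\Psi\rangle\big)=0,\qquad\Psi(1,\cdot)=Y_{k+1}.
$$
The induction in Proposition 2, applied to spatial derivatives, gives $|\partial_{x_i}\Psi|\le1$ and $0\le\nabla^2\Psi\le2\,\mathrm{Id}$.

For a progressively measurable control $v$ with values in $[-1,1]^2$, let $d\chi_r=\alpha Tv\,dr+T^{1/2}dB_r$ and $\chi_s=x$. Itô's formula gives
$$
\Psi(s,x)=\mathbb E\Big[\Psi(t,\chi_t)-\frac12\int_s^t\alpha\langle Tv,v\rangle\,dr\Big]
+\frac12\,\mathbb E\int_s^t\alpha\,\big|T^{1/2}\big(v-\nabla\Psi(r,\chi_r)\big)\big|^2dr.
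$$
So $\Psi(s,x)$ is the maximum over $v$ of the first expectation, attained by the feedback control $v=\nabla\Psi(r,\chi_r)$.

For $t=1$ and fixed $v$, replacing $\mu$ by $\mu'$ changes that expectation by at most $(2K+K)\|\alpha_\mu-\alpha_{\mu'}\|_{L^1}$. This is Theorem 4, and it defines $\Psi_\mu$ for all $\mu$ as a uniform limit. By the Hessian bound, the gradients also converge uniformly, to a limit that is Lipschitz in $x$. The displayed identity therefore holds for every $\mu$, and the feedback equation remains solvable. This is Theorem 5.
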